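# Long-run averages in vector addition systems: a short proof by undoing edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee, Henzinger and Otop proved that the multi-dimensional long-run average problem for integer vector addition systems with states (VASS) is NP-complete. We give a short proof of a stronger statement. Repeatedly delete any edge whose effect on some counter cannot be undone. Every run that meets the thresholds eventually avoids the deleted edges, and in the remaining graph a single run optimises all counters at once. This reduces the problem, in deterministic polynomial time, to linear constraints on a finite prefix. Two independent appendices give direct proofs of the other two headline results of their paper.

## 1. Introduction

### The problem

An *integer VASS* with $k$ counters is a finite directed multigraph on a set $Q$ of states, with initial states $Q_0\subseteq Q$ and a *gain* $g(e)\in\mathbb Z^k$ on each edge $e$. The gain $g(u)$ of a finite walk $u$ is the sum of the gains of its edges. Each counter $i$ has a set $S_i\subseteq Q$ of *selected* states. Numbers are written in binary, and vectors are compared coordinatewise.

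Let $\pi$ be an infinite walk, starting at any state. After a prefix $u$ of $\pi$, counter $i$ holds $g_i(u)$. If $y_1,y_2,\dots$ are its contents at the successive visits to $S_i$, put
$$\operatorname{val}_i(\pi)=\liminf_{n\to\infty}\frac{y_1+\dots+y_n}{n}.$$
If $S_i$ is visited only finitely often, the value is undefined and meets no threshold. We record this as $\operatorname{val}_i(\pi)=+\infty$. Finitely many terms do not affect the lower limit, so
$$\operatorname{val}(u\pi)=g(u)+\operatorname{val}(\pi).\tag{1}$$

The *multi-dimensional average problem* asks, given also $\lambda\in\mathbb Q^k$, whether some infinite walk $\pi$ from $Q_0$ has $\operatorname{val}(\pi)\le\lambda$.

**Theorem 1** (Chatterjee, Henzinger and Otop [3]). *The multi-dimensional average problem for integer VASS is NP-complete.*

### Previous work

With one counter and all states selected, this is the one-player average-energy problem, which Bouyer et al. [1] solved in polynomial time. A variant that combines the counters into one cost before averaging is studied in [2].

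To my knowledge, the proof in [3] is the only previous proof of Theorem 1. Its certificate consists of a recurring configuration, a partition of the counters into bounded and unbounded ones, $k$ cycles and $2k$ access paths, subject to three families of conditions. These conditions ensure that serving one counter preserves all the bounded counters exactly. The certificate is extracted from a greedy cycle decomposition of the run. It is then made small by shortening the access paths, representing long cycles succinctly, and applying bounds on semilinear reachability sets.

### What is new

We derive Theorem 1 from the following structural result.

**Theorem 2.** *Given an integer VASS and the sets $S_i$, one can compute in deterministic polynomial time vectors $\mu(s)\in(\mathbb Q\cup\{\pm\infty\})^k$, for $s\in Q$, such that the following are equivalent for every $\lambda\in\mathbb Q^k$:*

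1. *Some infinite walk $\pi$ from $Q_0$ has $\operatorname{val}(\pi)\le\lambda$.*
2. *Some finite walk $u$ from $Q_0$ to a state $s$ has $g(u)+\mu(s)\le\lambda$.*

The simplification is that we never protect the other counters while serving one. It suffices that each edge can be undone for each counter *separately*. This condition is closed under unions of edge sets, so it defines one canonical subgraph. It is also necessary, because a sequence of integers that is bounded above cannot increase forever. As a result, the partition of the counters, the access paths and the argument for shrinking the certificate all disappear.

Two techniques are borrowed. Serving the coordinates in turn for longer and longer periods is used in [3], and earlier for mean-payoff objectives in [9]. Deleting unusable edges until nothing changes is familiar from zero-cycle detection [6], and a related iteration on counters is sketched in [3].

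We use four textbook facts.

- **Bellman–Ford.** In a graph with integer weights, negative cycles can be detected, and distances in $\mathbb Z\cup\{\pm\infty\}$ computed, in polynomial time.
- **Karp [5].** The minimum mean weight of a cycle can be computed in polynomial time.
- **Euler.** A multiset of edges is that of a walk from $p$ to $s$ if and only if two conditions hold. Its edges and the vertex $p$ form a connected undirected graph, and indegree minus outdegree equals $[q=s]-[q=p]$ at every state $q$.
- **Integer programming [8].** Solvability of a system of linear inequalities in integers is in NP.

## 2. The proof

### The core

Say that a possibly empty walk $v$ *undoes* a walk $u$ *for counter $i$* if $uv$ is a closed walk and $g_i(uv)\le0$. Call a set $E$ of edges *recoverable* if, for every $e\in E$ and every counter $i$, some walk in $E$ undoes $e$ for $i$.

A union of recoverable sets is recoverable. Hence there is a largest one, the *core* $K$.

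To compute $K$, start with all edges. Repeatedly delete an edge that, for some counter, cannot be undone using the current edges. Each test is a distance computation. No edge of $K$ is ever deleted, and the final set is recoverable, so it equals $K$.

Every finite walk in $K$ can be undone in $K$ for any given counter: undo its edges in reverse order.

**Lemma 3.** *If $\operatorname{val}_i(\pi)<+\infty$ for all $i$, then $\pi$ eventually stays in $K$.*

*Proof.* Let $T$ be the set of edges that $\pi$ uses infinitely often. By (1) we may drop a prefix and assume that $\pi$ uses only $T$. It suffices to show that $T$ is recoverable.

Fix $e\in T$ and a counter $i$. This counter does not tend to $+\infty$, so it is at most some constant $B$ at infinitely many positions. Among these, choose positions $t_1<t_2<\cdots$ that all have the same state, with $e$ occurring between any two of them.

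The contents of counter $i$ at these positions are integers at most $B$, so they cannot increase strictly forever. Hence some segment from $t_j$ to $t_{j+1}$ is a closed walk through $e$ with $g_i\le0$. Rotate it to begin with $e$. The rest of it undoes $e$ for $i$. ∎

### There are no trade-offs in the core

Optimise each counter on its own:
$$\mu_i(s)=\inf\{\operatorname{val}_i(\rho):\rho\text{ is an infinite walk in }K\text{ from }s\},\qquad\inf\emptyset=+\infty.$$

**Lemma 4.** *If $\mu_i(s)<+\infty$ for all $i$, then a single infinite walk $\pi$ in $K$ from $s$ has $\operatorname{val}(\pi)=\mu(s)$.*

*Proof.* Choose reals $r_{i,n}>\mu_i(s)$ that tend to $\mu_i(s)$ as $n\to\infty$. Start with the empty walk at $s$ and extend it in stages, one for each pair $(i,n)$.

At stage $(i,n)$, let $u$ be the walk built so far. Take a walk $v$ in $K$ that undoes $u$ for $i$, and an infinite walk $\rho$ in $K$ from $s$ with $\operatorname{val}_i(\rho)<r_{i,n}$. By (1),
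$$\operatorname{val}_i(uv\rho)<r_{i,n}.$$
So $uv\rho$ has a prefix, longer than $u$, that visits $S_i$ at least $n$ times and on which the mean of counter $i$ over these visits is below $r_{i,n}$. Replace $u$ by this prefix.

The limit walk $\pi$ has $\operatorname{val}_i(\pi)\le\mu_i(s)$ for every $i$. The reverse inequality holds by the definition of $\mu_i(s)$. ∎

### One counter

**Lemma 5.** *Each $\mu_i(s)$ lies in $\mathbb Q\cup\{\pm\infty\}$ and is computable in polynomial time.*

*Proof.* In this proof, gains refer to counter $i$ only. Let $H$ be the part of the graph $(Q,K)$ reachable from $s$. It is strongly connected, because walks can be undone. If $H$ has no edge or no state of $S_i$, then $\mu_i(s)=+\infty$. Assume it has both.

Suppose $H$ has a negative cycle. Splice enough copies of it into a closed walk at $s$ that visits all states of $H$, so that the total gain is negative. Repeating the result forever gives $\mu_i(s)=-\infty$.

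Otherwise every closed walk in $H$ has gain zero, since a positive one would be undone by a negative one. Hence all walks in $H$ from $s$ to a state $q$ have the same gain $h(q)$, as one sees by closing them with the same return path.

Form a graph on the states of $S_i$ in $H$. Give it an arc $p\to q$ of weight $h(p)$ whenever $H$ has a nonempty walk from $p$ to $q$ with no interior state in $S_i$. Up to finite prefixes, the weight sequences of its infinite walks are exactly the infinite sequences $y_1,y_2,\dots$ produced by walks in $H$ from $s$.

Therefore $\mu_i(s)$ is the minimum cycle mean of this graph. Indeed, a best cycle can be repeated forever. No walk does better, because each prefix splits into cycles and a path of fewer than $|Q|$ arcs. Karp's algorithm computes this mean. ∎

### Proof of Theorem 2

Lemma 5 computes the vectors $\mu(s)$. If $\operatorname{val}(\pi)\le\lambda$, then by Lemma 3 we can write $\pi=u\rho$, where $\rho$ is a walk in $K$ from some state $s$. By (1),
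$$g(u)+\mu(s)\le g(u)+\operatorname{val}(\rho)=\operatorname{val}(\pi)\le\lambda.$$
Conversely, if $g(u)+\mu(s)\le\lambda$, follow $u$ by the walk of Lemma 4 and apply (1). ∎

### Proof of Theorem 1

*Membership in NP.* We check condition 2 of Theorem 2. Guess $p\in Q_0$, a state $s$ with all $\mu_i(s)<+\infty$, and the set $F$ of edges used by $u$. Check that $F$ and $p$ form a connected undirected graph. It remains to find integer multiplicities $n_e\ge1$, for $e\in F$, that satisfy Euler's degree equations and
$$\sum_{e\in F}n_e\,g_i(e)\le\lambda_i-\mu_i(s)\qquad\text{for every }i\text{ with }\mu_i(s)\ne-\infty.$$
This is an integer program of polynomial size.

*Hardness.* Take a Subset Sum instance $a_1,\dots,a_m$ with target $b$. Use states $q_0,\dots,q_m$, with $q_0$ initial and all states selected. Join $q_{j-1}$ to $q_j$ by two edges, of gains $(0,0)$ and $(a_j,-a_j)$, and put a zero loop at $q_m$. The values of the infinite walks from $q_0$ are exactly the pairs $(t,-t)$ with $t$ a subset sum. So the threshold $(b,-b)$ can be met if and only if $b$ is a subset sum. ∎

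This completes the proof of the main theorem.

## 3. Examples and consequences

Take a single state, selected for both of two counters.

- With loops $(-1,2)$ and $(2,-1)$, both loops lie in the core. One walk has value $(-\infty,-\infty)$, even though the sum of the counters tends to $+\infty$. This is why undoing is required only for one counter at a time.
- With loops $(-1,1)$ and $(0,0)$, the core is the zero loop and $\mu=(0,0)$. The trade-off between the values $(-n,n)$ is settled entirely in the finite prefix.

Theorem 2 also gives polynomial-time algorithms. For $k=1$, condition 2 is a distance computation. For any $k$, some threshold vector can be met exactly when a state $s$ with all $\mu_i(s)<+\infty$ is reachable.

The abstract of [3] lists two further main results, which the appendices prove. Neither is needed for Theorem 1. We do not revisit the side results of [3] on one nonnegative counter or on the "relaxed" probabilistic semantics.

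## Appendix A. Nonnegative counters

In a *natural VASS*, only walks that keep all counters nonnegative are allowed.

**Theorem 6.** *The multi-dimensional average problem for natural VASS is undecidable, already with five counters.*

In [3], undecidability is inferred from that of the combined-cost problem of [2]. That inference needs care, because separate lower limits can be attained at different times. We give a direct reduction instead. Certifying zero tests by maximal transfer loops is an idea from [4].

*Proof.* It is undecidable whether a two-counter machine $M$, with counters $a,b$ initially zero, can get from its state `start` to its state `halt` [7]. We may assume that no instruction enters `start` or leaves `halt`, that $M$ begins by testing both counters for zero, and that it empties them before halting.

The VASS has counters $a,b,x,c,d$. Every update of $a$ or $b$ is also applied to $x$. Below, `loop` repeats its body any number of times. The instruction `visit` passes through a fresh state, and these fresh states form $S_x$. Define three macros:

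```
earn:    c += 1, d -= 1
pay:     x += 2; visit; x -= 2; earn
redeem:  c -= 1, d += 1; visit
```

Replace each test "$a=0$" of $M$ by the following gadget, and each test of $b$ symmetrically:

```
pay; loop { b -= 1, a += 1; earn };
pay; loop { a -= 1, b += 1; earn }
```

The VASS first executes `loop { d += 1 }`, after which $c+d$ keeps a constant value $n$. It then runs in *rounds*. A round executes the modified $M$ from `start` to `halt`, moves on to `loop { redeem }`, and returns to `start`.

Counter $x$ has threshold $1$. Counters $a,b,c$ have threshold $0$ and selected state `start`. Counter $d$ has threshold $0$ and selected state `halt`.

Let $X$ be the sum of $x-1$ over the visits to $S_x$ so far, and put $\Phi=X-c$. A `redeem` changes $\Phi$ by $a+b\ge0$. Suppose a test gadget is entered with $a+b=m$ and its loops run $y$ and $z$ times. Then $y,z\le m$, and $\Phi$ changes by
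$$2(m+1)-(2+y+z)=2m-y-z\ge0.$$
Call the test *exact* if $y=z=m$. In an exact test, the tested counter was zero and $a,b$ are restored. Conversely, a true zero test can be performed exactly if $d$ is large enough.

*Suppose $M$ halts.* Choose $n$ to be the number of `earn` steps in an exact simulation of its run. In every round, perform this simulation and then redeem $n$ times. We have $d=0$ at `halt`, and $a=b=c=X=0$ at `start`. All thresholds are met.

*Suppose $M$ does not halt.* A walk meeting the thresholds must have infinitely many rounds, so in particular $n\ge1$. Each round contains an inexact test, since otherwise it would trace a halting run from $a=b=0$. Hence $X\ge\Phi\ge r$ after $r$ rounds.

Since $0\le c\le n$, a round has at most $n$ `pay` steps, followed by at most $n$ `redeem` steps. Throughout round $r+1$, therefore, $X\ge r-n$ and there have been at most $2n(r+1)$ visits to $S_x$. Thus $\operatorname{val}_x\ge1+\frac1{2n}>1$, a contradiction. ∎

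## Appendix B. Random walks

A *probabilistic VASS* has a rational initial distribution and, at each state, positive rational probabilities on the outgoing edges that sum to $1$. The expectation of $\operatorname{val}_i$ is undefined if, with positive probability, $S_i$ is visited only finitely often. It is also undefined if both $+\infty$ and $-\infty$ have positive probability.

**Theorem 7** ([3]). *For probabilistic integer VASS, one can decide whether $\mathbb E\operatorname{val}$ is defined, and compute it, in polynomial time. The same holds for natural VASS under the strict semantics, which requires every walk from an initial state to keep the counters nonnegative.*

Bellman–Ford checks the strict requirement, and when it holds the two models coincide. Expectations are taken coordinatewise, so it suffices to treat one integer counter, with selected set $S$. The following classification is from [3]. Our proof of its zero-drift case is different.

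**Lemma 8.** *Let the VASS be strongly connected, with stationary distribution $p$ and stationary mean gain $\gamma$ per step. Start at $s\in S$. Almost surely:*

- *if $\gamma>0$, then $\operatorname{val}=+\infty$;*
- *if all cycles have gain zero, then $\operatorname{val}=\sum_{q\in S}p(q)h(q)/p(S)$, where $h(q)$ is the gain of any walk from $s$ to $q$;*
- *in all other cases, $\operatorname{val}=-\infty$.*

*Proof.* By the ergodic theorem, state frequencies converge to $p$, and the counter after $t$ steps is $\gamma t+o(t)$. This leaves only the case where $\gamma=0$ and some cycle has nonzero gain.

Cut the walk at its returns to $s$ into independent, identically distributed excursions. For excursion $j$, let $G_j$ be its gain and $N_j\ge1$ its number of selected positions, counting its first position but not its last. Let $R_j$ be the sum of the counter over those positions, measured from the start of the excursion.

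Excursion lengths have exponential tails, so these variables have finite moments of all orders. Since $\gamma=0$, we have $\mathbb EG_1=0$. Also $\sigma^2=\mathbb EG_1^2>0$, since otherwise all closed walks at $s$, and hence all cycles, would have gain zero.

Put $\nu=\mathbb EN_1$ and $X_j=G_1+\dots+G_j$. The sum of the selected counter values in the first $n$ excursions is
$$Y_n=\sum_{j\le n}(N_jX_{j-1}+R_j)=\nu\sum_{j\le n}(n-j)G_j+\sum_{j\le n}(N_j-\nu)X_{j-1}+\sum_{j\le n}R_j.$$
The terms $(N_j-\nu)X_{j-1}$ are orthogonal, because $N_j$ is independent of earlier excursions, and each has variance $O(n)$. So the last two sums have $L^2$ norm $O(n)$. Applying Lyapunov's central limit theorem to the first sum, we find that $Y_n/n^{3/2}$ converges in distribution to a centred normal law of variance $\nu^2\sigma^2/3$.

Thus $\Pr(Y_n\le-n^{3/2})$ has a positive limit, so with positive probability this event occurs for infinitely many $n$. Since $N_1+\dots+N_n\sim\nu n$ almost surely, $\Pr(\operatorname{val}=-\infty)>0$. By (1), this is a tail event of the excursions. Kolmogorov's zero–one law gives it probability $1$. ∎

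*Proof of Theorem 7.* Discard the states that are reached with probability zero. Almost surely, the walk enters a bottom strongly connected component and visits all its states infinitely often. If such a component misses $S$, the expectation is undefined.

Otherwise choose $s_B\in S$ in each bottom component $B$, and let $v_B$ be the constant given by Lemma 8. Let $\alpha_B>0$ be the probability of reaching $s_B$. Let $Z$ be the gain up to the first visit to a chosen state; it is integrable. By (1) and the strong Markov property,
$$\mathbb E\operatorname{val}=\mathbb EZ+\sum_B\alpha_Bv_B,$$
which is undefined exactly when both infinities occur among the $v_B$.

The stationary distributions, the $\alpha_B$ and $\mathbb EZ$ are obtained from the usual linear systems for finite Markov chains. Bellman–Ford, applied to $g$ and $-g$, tests whether all cycles of a component have gain zero. All of this takes polynomial time. ∎
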